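\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{Graphs without isolated vertices are far from being universal fixers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a permutation $\pi$ of the vertices of a graph $G$, the prism $\pi G$ consists of two copies of $G$ joined by the matching that $\pi$ prescribes. Wash proved that if $G$ has an edge, then $\gamma(\pi G)\ge\gamma(G)+1$ for some $\pi$. We show that if $G$ has order $n$, domination number $\gamma$ and no isolated vertex, then the increase $1$ can be replaced by $c\gamma/\log(2n/\gamma)$, where $c>0$ is an absolute constant. Moreover, $n$ can be replaced by the size of a smallest domination core. The increase is therefore linear in $\gamma$ for graphs of bounded degree, for planar graphs, and in every class of bounded expansion. When $\gamma$ equals the $2$-packing number, we obtain the sharp bound $\lfloor\gamma/3\rfloor$.
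\end{abstract}
\maketitle

\section{Definitions and Notation}

Graphs are finite and simple, and logarithms are natural. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $N[A]=\bigcup_{v\in A}N[v]$. A set $A$ \emph{dominates} $B$ if $B\subseteq N[A]$, and $\gamma(G)$ is the least size of a set dominating $V(G)$. A \emph{$2$-packing} is a set of vertices whose closed neighborhoods are pairwise disjoint. The largest size of a $2$-packing is denoted by $\rho(G)$. Any set $H$ dominates at most $|H|$ vertices of a $2$-packing, so $\rho(G)\le\gamma(G)$.

Let $G^1$ and $G^2$ be disjoint copies of $G$, and let $v^i$ be the copy of $v$ in $G^i$. For a permutation $\pi$ of $V(G)$, the \emph{prism} $\pi G$ is formed from $G^1\cup G^2$ by adding all edges $v^1\pi(v)^2$. Its domination number lies between $\gamma(G)$ and $2\gamma(G)$. We put
\[
\gap(G)=\max_\pi\gamma(\pi G)-\gamma(G).
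\]
A graph with $\gap(G)=0$ is a \emph{universal fixer}.

Gu conjectured in 1999 that every universal fixer is edgeless. The conjecture was confirmed for several classes, including graphs with $\gamma(G)\le3$ by Mynhardt and Xu \cite{MX}, and graphs with a non-isolated vertex in no triangle by Lema\'nska, Rosicka and Zuazua \cite{LRZ}. Wash \cite{Wash} proved it in full, and Rosicka \cite{Ros} gave another proof. Thus $\gap(G)\ge1$ whenever $G$ has an edge. We know of no earlier general lower bound on $\gap(G)$ that grows with $\gamma(G)$, and our aim is to give one.

Call $W\subseteq V(G)$ a \emph{core} if no set of fewer than $\gamma(G)$ vertices of $G$ dominates $W$. Let $\kappa(G)$ be the least size of a core, so that $\gamma(G)\le\kappa(G)\le|V(G)|$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every graph $G$ without isolated vertices satisfies
\[
\gap(G)\ \ge\ \frac{c\,\gamma(G)}{\log\bigl(2\kappa(G)/\gamma(G)\bigr)}.
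\]
\end{theorem}

Since $\gap(G)\le\gamma(G)$, this determines the gap of every such graph up to a logarithmic factor. In many classes the factor is bounded.

\begin{corollary}\label{classes}
Let $G$ have order $n$, maximum degree $\Delta$, domination number $\gamma$ and no isolated vertex.
\begin{enumerate}
\item[(a)] $\gap(G)\ge c\gamma/\log(2n/\gamma)\ge c\gamma/\log(2\Delta+2)$.
\item[(b)] If $G$ belongs to a class $\mathcal G$ of bounded expansion, for example a proper minor-closed class, then $\gap(G)\ge c_{\mathcal G}\gamma$, where $c_{\mathcal G}>0$ depends only on $\mathcal G$.
\item[(c)] If $G$ has no subgraph $K_{t,t}$, then $\gap(G)\ge c\gamma/(t\log(4\gamma))$.
\end{enumerate}
\end{corollary}

For graphs with $\gamma(G)=\rho(G)$ we find the best possible bound. These graphs include all forests \cite{MM} and all strongly chordal graphs \cite{Far}.

\begin{theorem}\label{packing}
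Every graph $G$ without isolated vertices has a permutation $\pi$ with $\gamma(\pi G)\ge\lfloor4\rho(G)/3\rfloor$. In particular, if $\gamma(G)=\rho(G)=m$, then $\gap(G)\ge\lfloor m/3\rfloor$. For each $m\ge3$, equality holds for the graph obtained by attaching one leaf to each vertex of $K_m$.
\end{theorem}

Graphs with isolated vertices are covered by applying these bounds after the isolated vertices are deleted. This is justified by the following observation, a quantitative form of one in \cite{Wash}.

\begin{observation}\label{union}
If $G$ is the disjoint union of $G'$ and $G''$, then $\gap(G)\ge\gap(G')+\gap(G'')$.
\end{observation}

\begin{proof}
Use an optimal permutation on each of $G'$ and $G''$. The resulting prism is the disjoint union of the two prisms, and $\gamma$ is additive over disjoint unions.
\end{proof}

Section 2 collects the earlier results that we use. Theorem \ref{packing} is proved in Section 3. Theorem \ref{main} and Corollary \ref{classes} are proved in Section 4.

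\section{Known Results}

Our proof is asymptotic, and it relies on Wash's theorem for the first unit of the gap.

\begin{theorem}[\cite{Wash}]\label{wash}
If $G$ has an edge, then $\gap(G)\ge1$.
\end{theorem}

\begin{theorem}[McCuaig and Shepherd \cite{MS}]\label{ms}
A connected graph of order $n$ and minimum degree at least $2$ has domination number at most $2n/5$, unless it is $C_4$ or one of six graphs with order $7$ and domination number $3$.
\end{theorem}

The next result is needed only for Corollary \ref{classes}(b).

\begin{theorem}[{Drange et al.\ \cite[Section 3]{Dra}}]\label{cores}
For each class $\mathcal G$ of bounded expansion there is a constant $K$ with the following property. Every $G\in\mathcal G$ has a set $W$ of at most $K\gamma(G)$ vertices such that every smallest set dominating $W$ dominates $G$.
\end{theorem}

We also use a standard estimate for multinomial coefficients, with the convention $0^0=1$.

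\begin{lemma}[{\cite[Theorem 11.1.3]{CT}}]\label{types}
If $m_1,\dots,m_s$ are nonnegative integers with sum $m\ge1$, then
\[
\frac{m_1!\cdots m_s!}{m!}\le(m+1)^s\prod_{j=1}^s\Bigl(\frac{m_j}{m}\Bigr)^{m_j}.
\]
\end{lemma}

\section{Proof of Theorem \ref{packing}}

Split a maximum $2$-packing of $G$ into triples $(p,q,r)$ and at most two remaining vertices. For each triple choose a neighbor $r'$ of $r$. Let $\pi$ interchange $p$ with $r$ and $q$ with $r'$ for every triple, and fix all other vertices.

In $\pi G$, the closed neighborhood of $p^i$ consists of the copy of $N[p]$ in $G^i$ and the copy of $r$ in $G^{3-i}$. The same holds for $q^i$, with $N[q]$ and $r'$. Hence the vertices $p^1,p^2,q^1,q^2$ of all triples, together with one copy of each remaining vertex, form a $2$-packing of $\pi G$. It has $\lfloor4\rho(G)/3\rfloor$ elements, which proves the lower bound.

Now let $G$ be $K_m$ with a leaf attached to each vertex, where $m\ge3$. Then $\gamma(G)=\rho(G)=m$. Fix any $\pi$, and call the $2m$ copies of leaves \emph{tips}. Form a graph $\Lambda$ on the tips by joining two of them when one vertex of $\pi G$ dominates both. Joined tips lie in different copies of $G$. No tip is isolated in $\Lambda$, since its matching edge leads to a tip or to the clique neighbor of a tip.

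Deleting the clique edges from $\pi G$ leaves a union of cycles with no three consecutive tips, so $\Lambda$ has maximum degree at most $2$. We can therefore partition its vertices into paths with two or three vertices. Each copy of $G$ has $m$ tips, so each copy contains the centers of the same number $s$ of three-vertex paths. There are $m-3s$ two-vertex paths.

Dominate each two-vertex path by one vertex. In each three-vertex path, dominate two consecutive tips by one vertex and the remaining end by its clique neighbor. If $s\ge1$, these at most $m+s$ vertices meet both cliques, so they dominate $\pi G$. If $s=0$, we instead use the two clique neighbors for one of the paths, and obtain a dominating set of size at most $m+1$. In both cases $\gamma(\pi G)\le m+\lfloor m/3\rfloor$. \qed

\section{Proof of Theorem \ref{main}}

The permutation that we construct has a deterministic part and a random part. The deterministic part consists of long cycles through a $2$-packing. It adapts the permutation, and the propagation along it, in \cite[Theorem 3.2]{Wash}, and it forces every small dominating set of the prism to differ substantially from one fixed set. The random part makes all such dominating sets unlikely. It permutes some neighborhoods within themselves, a device used for a single closed neighborhood in \cite{LRZ}.

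Throughout this section $G$ has order $n$ and no isolated vertex. We write $V=V(G)$, $\gamma=\gamma(G)$, $\kappa=\kappa(G)$ and $g=\gap(G)$, and we fix a core $W_0$ of size $\kappa$. We begin with three lemmas. The first is an approximate version of the description of $\pi$-fixers by Mynhardt and Xu \cite{MX}.

\begin{definition}
A triple $(A,P,H)$ of subsets of $V$ is \emph{tight} if
\begin{enumerate}
\item[1.] $P$ is a $2$-packing disjoint from $N[A]$,
\item[2.] $A\cup H$ dominates $V\setminus P$ and $|H|\le4g$, and
\item[3.] $\gamma-3g\le|A|+|P|\le\gamma+g$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tight}
For every permutation $\pi$ there are tight triples $(A_i,P_i,H_i)$, $i=1,2$, such that $P_1,P_2\subseteq W_0$, $\pi(A_1)=P_2$ and $\pi(P_1)=A_2$.
\end{lemma}

\begin{proof}
Take a minimum dominating set of $\pi G$, and let $D_i\subseteq V$ correspond to its part in $G^i$. Put $U_i=V\setminus N[D_i]$. Then $\pi(U_1)\subseteq D_2$ and $\pi^{-1}(U_2)\subseteq D_1$, so
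\[
|U_1|+|U_2|\le|D_1|+|D_2|\le\gamma+g.
\]
In $U_i\cap W_0$, choose a maximal family of disjoint pairs of vertices whose closed neighborhoods meet. Let $\nu_i$ be the number of pairs. The unpaired vertices of $U_i\cap W_0$ form a $2$-packing $P_i$.

The set $D_i\cup P_i$ and one further vertex for each pair dominate $W_0$. Thus $\gamma\le|D_i|+|P_i|+\nu_i$. As $|P_i|+2\nu_i\le|U_i|$, we get $2\gamma\le2|D_i|+|U_i|+|P_i|$. Summing over $i$ gives $|P_1|+|P_2|\ge\gamma-3g$.

Let $A_1=\pi^{-1}(P_2)\subseteq D_1$, $A_2=\pi(P_1)\subseteq D_2$ and $H_i=(D_i\setminus A_i)\cup(U_i\setminus P_i)$. Then $P_i$ misses $N[A_i]$, the set $A_i\cup H_i$ dominates $V\setminus P_i$, and $|A_i|+|P_i|=|P_1|+|P_2|$. Finally, $|U_i\setminus P_i|\le|D_{3-i}\setminus A_{3-i}|$, so $|H_i|\le(\gamma+g)-(\gamma-3g)=4g$.
\end{proof}

\begin{lemma}\label{leaves}
If $G$ has $\lambda$ leaves, then $3(n+\lambda)\ge7\gamma-2g$.
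\end{lemma}

\begin{proof}
For each leaf, add a new vertex adjacent to that leaf and to its neighbor. The new graph has minimum degree at least $2$. Its domination number is at least $\gamma$, because a new vertex can be replaced by its leaf when dominating $V$. Suppose it has $s$ components isomorphic to $C_4$. These contain no triangle, so they are components of $G$. Hence $s\le g$ by Observation \ref{union} and Theorem \ref{wash}. Theorem \ref{ms} gives $\gamma\le2s+\frac37(n+\lambda-4s)$, and the lemma follows.
\end{proof}

The third lemma is a weighted bound for matchings, in the spirit of the Br\'egman and Kahn--Lov\'asz inequalities.

\begin{lemma}\label{matchings}
Give the edges of a loopless multigraph weights $\xi(e)\ge0$ and its vertices weights $y(z)>0$. For a matching $M$, let
\[
\omega(M)=\prod_{e\in M}\xi(e)\prod_{z\text{ not covered by }M}\sqrt{y(z)}.
\]
Then $\sum_M\omega(M)\le\prod_z\sqrt{d(z)}$, where $d(z)=y(z)+\sum_{e\ni z}\xi(e)$.
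\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of at most one vertex being trivial. Fix a vertex $v$. For $z\ne v$, let $\xi_z$ be the total weight of the edges between $v$ and $z$, and let $d'(z)=d(z)-\xi_z>0$. Split the sum according to the partner of $v$, if it has one. The induction hypothesis gives
\[
\sum_M\omega(M)\le\Bigl(\sqrt{y(v)}+\sum_{z\ne v}\frac{\xi_z}{\sqrt{d'(z)}}\Bigr)\prod_{z\ne v}\sqrt{d'(z)}.
\]
By the Cauchy--Schwarz inequality, the square of the first factor is at most
\[
d(v)\Bigl(1+\sum_{z\ne v}\frac{\xi_z}{d'(z)}\Bigr)\le d(v)\prod_{z\ne v}\frac{d(z)}{d'(z)}.\qedhere
\]
\end{proof}

\subsection*{The permutation}
Suppose that Theorem \ref{main} is false, and put $L=\log(2\kappa/\gamma)\ge\log2$. Then there is a sequence of graphs along which $gL/\gamma\to0$. Since $g\ge1$ by Theorem \ref{wash}, we have $\gamma\to\infty$ and $L=o(\gamma)$. All asymptotic notation refers to this sequence, and we consider only sufficiently late terms. All estimates will be uniform over the permutations considered. Put
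\[
\theta=e^{-100},\qquad k=\bigl\lceil\sqrt{g\gamma/L}\,\bigr\rceil,\qquad \ell=\lfloor\theta\gamma/(3k)\rfloor.
\]
Then $g=o(k)$ and $kL=o(\gamma)$. In particular, $k=o(\gamma)$.

Apply Lemma \ref{tight} to the identity permutation, and write $X=A_1=P_2$, $Y=A_2=P_1$ and $Z=X\cup Y$. The sets $X$ and $Y$ are disjoint $2$-packings, $Z\subseteq W_0$ is independent, and $\gamma-3g\le|Z|\le\gamma+g$. Thus $Z$ approximates the symmetric dominating sets of Hartnell and Rall \cite{HR}.

A vertex outside $Z$ has at most one neighbor in each of $X$ and $Y$. If it has one in each, we call it a \emph{link} and call these two neighbors its \emph{ends}. We regard the links as the edges of a multigraph on $Z$. A vertex outside $Z$ that is not a link is dominated by $H_1\cup H_2$. Therefore
\begin{equation}\label{links}
\text{all but at most $8g$ vertices of any $2$-packing are links or lie in $Z$.}
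\end{equation}

Deleting from $Z$ the ends of a maximal matching of links leaves a $2$-packing. Theorem \ref{packing} gives $\rho(G)\le3\gamma/4+o(\gamma)$, so this matching has at least $\gamma/8-o(\gamma)$ links. In particular, $|X|\ge\gamma/8-o(\gamma)$. Let $C$ consist of $k$ links of the matching, and let $T$ consist of these links and their ends. Thus $|T|=3k$.

Enlarge $W_0\cup C$, if necessary, until it has at least $\min\{n,3\gamma\}$ elements. Call the resulting set $W$, and put $w=|W|$. Then $\gamma\le w\le5\kappa$, and either $W=V$ or $w\ge3\gamma$. Since $k\log(ew/k)=O(kL)+k\log(e\gamma/k)=o(\gamma)$,
\begin{equation}\label{small}
\text{$W$ has $e^{o(\gamma)}$ subsets of size $O(k)$, and in particular $w=e^{o(\gamma)}$.}
\end{equation}

For $x\in X\setminus T$, let $W_x=N(x)\cap W$. These sets are pairwise disjoint and miss $Z\cup C$. Let $S$ consist of the $3k\ell$ vertices $x\in X\setminus T$ for which $|W_x|$ is smallest. Then $\theta\gamma-3k\le|S|\le\theta\gamma$. As $|X\setminus T|\ge\gamma/9$, we have
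\begin{equation}\label{cells}
\sum_{x\in S}|W_x|\le9\theta w.
\end{equation}
Put
\[
Z_*=Z\setminus(S\cup T),\qquad R=W\setminus\Bigl(Z\cup C\cup\bigcup_{x\in S}W_x\Bigr).
\]
Then $|Z_*|=(1-\theta+o(1))\gamma$. The sets $S\cup T$, $Z_*$, $R$ and $W_x$ $(x\in S)$ partition $W$. Define a random permutation $\pi$ of $V$ as follows.
\begin{enumerate}
\item[(i)] Split $S$ into $3k$ fixed lists of length $\ell$, one for each $v\in T$. If $x_1,\dots,x_\ell$ is the list of $v$, then $(v\ x_1\ \cdots\ x_\ell)$ is a cycle of $\pi$.
\item[(ii)] On $Z_*$, on $R$ and on each $W_x$ with $x\in S$, take independent uniformly random permutations.
\item[(iii)] Fix every vertex outside $W$.
\end{enumerate}
Every outcome preserves $W$, $Z\cup C$, and $N(x)$ for each $x\in S$.

\subsection*{Properties of the tight triples}
For each outcome $\pi$, fix triples $(A_i,P_i,H_i)$ given by Lemma \ref{tight} for that outcome, and put $F_i=A_i\cup P_i$. Then $F_i\subseteq W$, $\pi(F_1)=F_2$ and $|F_i|=\gamma+O(g)$. We will often use the fact that a vertex of $P_i$ has no neighbor in $F_i$.

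For $z\in Z$, let $m_i(z)=|N[z]\cap A_i|+|\{z\}\cap P_i|$. If $m_i(z)=0$, then $z\in N[H_i]$, and at most $8g$ vertices of $Z$ lie in $N[H_i]$. Define
\[
e_i=\sum_{z\in Z}\max\{m_i(z)-1,0\}+\sum_{v\in A_i\setminus Z}\bigl(2-|N(v)\cap Z|\bigr).
\]
Every summand is nonnegative. Let $M_i$ be the set of links in $A_i$ for which $m_i=1$ at both ends. It is a matching, and its set of ends $E_i$ is contained in $Z\setminus F_i$.

\begin{property}\label{waste}
We have $e_1+e_2\le2k+24g$. Moreover, $M_i$ contains all but $O(k)$ vertices of $A_i\setminus Z$, and $E_i$ contains all but $O(k)$ vertices of $Z\setminus F_i$.
\end{property}

\begin{proof}
As $Z$ is independent,
\[
\sum_{z\in Z}m_i(z)=|A_i\cap Z|+|P_i\cap Z|+\sum_{v\in A_i\setminus Z}|N(v)\cap Z|.
\]
Hence $e_i\le2|A_i|-|Z|+|P_i\cap Z|-|A_i\cap Z|+8g$. Since $\pi$ preserves $Z\cup C$, we have $|P_i\cap Z|\le|A_{3-i}\cap Z|+k$. Also $|A_1|+|A_2|=|F_1|\le|Z|+4g$. Adding the two bounds proves the first assertion.

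A vertex of $A_i\setminus(Z\cup M_i)$ either is not a link or has an end with $m_i\ge2$. At most $e_i$ vertices are of the first kind, and at most $2e_i$ are of the second. A vertex of $Z\setminus(F_i\cup E_i)$ either has $m_i=0$ or is adjacent to one of these vertices, each of which has at most two neighbors in $Z$.
\end{proof}

\begin{property}\label{far}
$|Z_*\setminus F_1|\ge\theta\gamma/7$.
\end{property}

\begin{proof}
Suppose that a link in $C$ and its two ends all lie in $F_1\cap F_2$. Each of the three has a neighbor among them, so all three lie in $A_1\cap A_2$. The two ends then contribute at least $4$ to $e_1+e_2$. By Property \ref{waste}, this happens for at most $k/2+6g$ links. Thus at least $k/2-6g$ vertices of $T$ lie outside $F_1\cap F_2$.

Next let $x\in S\cap(F_1\setminus F_2)$. If $x$ had a neighbor $u\in A_2$, then $\pi^{-1}(u)$ would lie in $P_1\cap N(x)$, contrary to $x\in F_1$. Hence $x\in N[H_2]$. In the same way, $S\cap(F_2\setminus F_1)\subseteq N[H_1]$. Since $S$ is a $2$-packing, $F_1$ and $F_2$ differ on at most $8g$ vertices of $S$.

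Consequently, for at least $k/2-14g$ of the cycles $(v\ x_1\ \cdots\ x_\ell)$, we have $v\notin F_1\cap F_2$ while $F_1$ and $F_2$ agree on every $x_j$. For such a cycle, $\pi(F_1)=F_2$ gives
\[
v\in F_1\iff x_1\in F_2\iff x_1\in F_1\iff\cdots\iff x_\ell\in F_1\iff v\in F_2.
\]
All these statements must be false. Therefore
\[
|S\setminus F_1|\ge\ell(k/2-14g)=(\theta/6-o(1))\gamma.
\]
All but $O(k)$ vertices of $S\setminus F_1$ are ends of links in $M_1$. The other ends of those links are distinct vertices of $Y\setminus F_1$, and all but at most $k$ of them lie in $Z_*$.
\end{proof}

\begin{property}\label{room}
$|R\setminus F_1|\ge w/14$.
\end{property}

\begin{proof}
Let $J=W\setminus(Z\cup F_1)$ and $b=|Z\cap F_1|$. Then
\begin{equation}\label{J}
|J|=w-2\gamma+b+o(\gamma).
\end{equation}
By \eqref{cells}, it is enough to show that $|J|\ge w/13-o(\gamma)$. This follows from \eqref{J} if $w\ge3\gamma$, so assume that $W=V$.

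We locate the $\lambda$ leaves of $G$. By \eqref{links} and Property \ref{waste}, all but $o(\gamma)$ vertices of $F_1\setminus Z$ are links, and so are not leaves. Both $Z\setminus F_1$ and $F_1\setminus Z$ have $\gamma-b+o(\gamma)$ elements. Property \ref{waste} then gives $|A_1\setminus Z|=(\gamma-b)/2+o(\gamma)$, and hence $P_1$ contains $(\gamma-b)/2+o(\gamma)$ links. Their ends are distinct and lie in $Z\setminus F_1$. So all but $o(\gamma)$ vertices of $Z\setminus F_1$ have one neighbor in $P_1$ and another in $M_1$, and are not leaves.

It follows that $b+|J|\ge\lambda-o(\gamma)$. Adding \eqref{J} and applying Lemma \ref{leaves}, we obtain
\[
2|J|\ge n+\lambda-2\gamma-o(\gamma)\ge\gamma/3-o(\gamma).
\]
Together with \eqref{J}, this gives $13|J|\ge(w-2\gamma)+2\gamma-o(\gamma)$, as required.
\end{proof}

\subsection*{The count}
The \emph{record} of an outcome $\pi$ is the list of sets
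\[
M_i,\quad A_i\setminus Z,\quad F_i\cap Z,\quad P_i\setminus Z\qquad(i=1,2).
\]
We consider only records that occur for some outcome. Their probabilities sum to $1$, and we will contradict this.

\begin{property}\label{records}
Each pair $(M_1,M_2)$ appears in at most $e^{o(\gamma)}$ records.
\end{property}

\begin{proof}
Given $M_i$, there are $e^{o(\gamma)}$ choices for $A_i\setminus Z$ and $F_i\cap Z$, by Property \ref{waste} and \eqref{small}. Fix these two sets, and let $B$ be their union. Suppose that $Q$ and $Q'$ both occur with them as values of $P_i\setminus Z$, and let $H$ and $H'$ be corresponding values of $H_i$.

Then $B\cup H$ dominates $V\setminus Q$, and $B\cup H'$ dominates $V\setminus Q'$. Thus $B\cup H\cup H'\cup(Q\cap Q')$ dominates $G$, and $|Q\cap Q'|\ge\gamma-|B|-8g$. Each of $Q$ and $Q'$ has at most $\gamma+g-|B|$ elements, so their symmetric difference has at most $18g$. By \eqref{small}, there are $e^{o(\gamma)}$ choices for $P_i\setminus Z$.
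\end{proof}

With a record we associate the numbers
\[
f=|F_1\cap Z_*|=|F_2\cap Z_*|,\qquad a_i=|A_i\cap R|=|P_{3-i}\cap R|,
\]
and the densities $r=f/|Z_*|$, $p_i=a_i/|R|$ and $p=p_1+p_2$. Let $h(s)=s\log(1/s)$, and put
\[
\Phi=|Z_*|\,h(1-r)+|R|\,h(1-p).
\]

\begin{property}\label{gain}
Every record satisfies $\Phi\ge7\theta\gamma$.
\end{property}

\begin{proof}
Recall that $\gamma/2\le|Z_*|\le\gamma$.

\emph{Case 1: $r\ge1/2$.} By Property \ref{far}, $\theta/7\le1-r\le1/2$. The function $h$ is concave and exceeds $14\theta$ at both ends of this interval. Hence $\Phi\ge14\theta|Z_*|\ge7\theta\gamma$.

\emph{Case 2: $r<1/2$.} Here $|F_1\cap(Z\cup C)|\le\gamma/2+|S|+3k$. Each $W_x$ contains at most one vertex of $M_1$ and at most one of $P_1$. By Property \ref{waste}, $F_1$ therefore has at most $2|S|+O(k)$ vertices in $\bigcup_{x\in S}W_x$. Hence
\[
p|R|=|F_1\cap R|\ge\gamma/2-3\theta\gamma-o(\gamma)\ge\gamma/3.
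\]
Property \ref{room} gives $1-p\ge1/14$, so $h(1-p)\ge(1-p)p\ge p/14$. Thus $\Phi\ge\gamma/42\ge7\theta\gamma$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Fix a record $\tau$. An outcome with this record maps $F_1\cap Z_*$ onto $F_2\cap Z_*$, maps $A_1\cap R$ onto $P_2\cap R$, and maps $P_1\cap R$ onto $A_2\cap R$. All six sets are specified by $\tau$. By Lemma \ref{types}, these requirements hold with probability at most
\[
(w+1)^5\,r^fp_1^{a_1}p_2^{a_2}\,e^{-\Phi}.
\]

Now let $x\in S$, and put $j_x=|M_1\cap W_x|+|M_2\cap W_x|\le2$. A vertex of $M_1\cap W_x$ must be mapped to the unique vertex of $P_2\cap W_x$. A vertex of $M_2\cap W_x$ must be the image of the unique vertex of $P_1\cap W_x$. As $M_1\cap P_1=\emptyset$, the record prescribes $\pi$ at $j_x$ distinct points of $W_x$. The probability of these values is at most $2|W_x|^{-j_x}$. By independence, \eqref{small} and Property \ref{gain},
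\begin{equation}\label{prob}
\Pr(\tau)\le e^{-6\theta\gamma+o(\gamma)}\,r^fp_1^{a_1}p_2^{a_2}\prod_{x\in S}|W_x|^{-j_x}.
\end{equation}

Consider the multigraph on $Z$ whose edges are the links in $W$. For $i=1,2$, give it the weights
\[
\xi_i(v)=\begin{cases}p_i&\text{if }v\in R,\\ 1/|W_x|&\text{if }v\in W_x,\ x\in S,\\ 1&\text{if }v\in C,\end{cases}
\qquad
y(z)=\begin{cases}\max\{r,\theta\}&\text{if }z\in Z_*,\\ 1&\text{otherwise.}\end{cases}
\]
Let $\omega_i$ be the resulting weight on matchings, as in Lemma \ref{matchings}. It depends on the record only through $(f,a_1,a_2)$. We have $|M_i\cap R|\le a_i$, and $M_i$ leaves between $f$ and $f+O(k)$ vertices of $Z_*$ uncovered. Therefore
\[
\omega_i(M_i)\ge\theta^{O(k)}\,r^{f/2}p_i^{a_i}\prod_{x\in S}|W_x|^{-|M_i\cap W_x|},
\]
and \eqref{prob} yields
\begin{equation}\label{weighted}
\Pr(\tau)\le e^{-6\theta\gamma+o(\gamma)}\,\omega_1(M_1)\,\omega_2(M_2).
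\end{equation}

The edge weights $\xi_i$ sum to at most $a_i+|S|+k$, and $\sum_{z\in Z}(y(z)-1)\le f-(1-\theta)|Z_*|$. Lemma \ref{matchings} and the inequality $\sqrt d\le e^{(d-1)/2}$ give
\[
\sum_M\omega_i(M)\le\exp\Bigl(\tfrac12\bigl(f-(1-\theta)|Z_*|\bigr)+a_i+|S|+k\Bigr).
\]
Here $f+a_1+a_2\le|F_1|\le\gamma+g$ and $(1-\theta)|Z_*|\ge(1-2\theta-o(1))\gamma$. Hence
\begin{equation}\label{sum}
\Bigl(\sum_M\omega_1(M)\Bigr)\Bigl(\sum_M\omega_2(M)\Bigr)\le e^{4\theta\gamma+o(\gamma)}.
\end{equation}

There are at most $(w+1)^3=e^{o(\gamma)}$ values of $(f,a_1,a_2)$. For each value, sum \eqref{weighted} over its records, using Property \ref{records} and \eqref{sum}. We obtain
\[
1=\sum_\tau\Pr(\tau)\le e^{-2\theta\gamma+o(\gamma)},
\]
which is impossible because $\gamma\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Part (a) follows from $\kappa\le n\le(\Delta+1)\gamma$. The set $W$ in Theorem \ref{cores} is a core, which gives (b).

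For (c) it suffices to show that $\kappa\le2t\gamma^t$, since then $\log(2\kappa/\gamma)\le t\log(4\gamma)$. Polynomial bounds of this kind are known from kernelization \cite{PRS}; we include the short argument. If $\gamma=1$, then $\kappa=1$. Suppose that $\gamma\ge2$ and $\kappa>2t\gamma^t$.

Starting from $B_0=W_0$, we find distinct vertices $v_1,\dots,v_t$ and sets $B_j\subseteq B_{j-1}\cap N[v_j]$ with $|B_j|\ge2t\gamma^{t-j}$. Given $B_{j-1}$, choose $u\in B_{j-1}$. Since $W_0$ is a smallest core, some set $D$ of at most $\gamma-1$ vertices dominates $W_0\setminus\{u\}$ but not $u$. This set contains none of $v_1,\dots,v_{j-1}$, as they all dominate $u$. Some $v_j\in D$ dominates at least $(|B_{j-1}|-1)/(\gamma-1)\ge|B_{j-1}|/\gamma$ vertices of $B_{j-1}$, and we let these vertices form $B_j$. Finally, $v_1,\dots,v_t$ and $t$ other vertices of $B_t$ span a $K_{t,t}$, a contradiction.
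\end{proof}

We have not been able to remove the logarithm for all graphs, and when $\kappa$ is exponentially large in $\gamma$, Theorem \ref{main} gives only a bounded gap. It remains open whether there is an absolute $c>0$ with $\gap(G)\ge c\gamma(G)$ for every graph without isolated vertices. By Theorem \ref{packing}, such a constant is at most $1/3$. By Theorem \ref{main}, any sequence of such graphs with $\gap(G)=o(\gamma(G))$ must have $\kappa(G)/\gamma(G)\to\infty$.

\end{document}
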